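\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\varepsilon}
\begin{document}

\title{\bf Propagating terraces and sharp speed thresholds for time-space periodic monotone systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that any two ordered periodic solutions of a condensing, time-space periodic monotone semiflow are joined by a terrace of traveling waves, in every dimension and direction. We also determine exactly which intervals can contain the speeds of such a terrace. No monostability, stability, isolation or counter-propagation hypothesis is made. In this generality infinite speeds and continua of platforms must be allowed, but for cooperative parabolic systems the speeds can be taken finite. In the monostable case the result contains the traveling wave theorem of Fang, Yu and Zhao, and replaces its second threshold by the optimal one, which can be strictly smaller. For the two species competition model we remove one of the two extra conditions previously needed for a single spreading speed. When the invading state is linearly stable we find all wave speeds, and show that a minimal one need not exist.
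\end{abstract}

{\bf Key words:} Monotone semiflows, periodic media, propagating terraces, traveling waves, spreading speeds, competition.

\smallskip

{\bf AMS Subject Classification:} 35C07, 35K57, 37C65, 92D25

\section{Introduction}

A front moving through a periodic medium cannot keep a fixed shape, but its shape may recur. Such pulsating fronts go back to Shigesada, Kawasaki and Teramoto \cite{SKT}. They were constructed for general space periodic equations by Berestycki and Hamel \cite{BH}, and for time-space periodic ones by Nadin \cite{Nadin}. Weinberger \cite{Wein} showed that in the monostable case their existence rests only on order preservation, periodicity and compactness. The abstract approach was developed for systems by Li, Weinberger and Lewis \cite{LWL}, and under weaker compactness by Liang and Zhao \cite{LZ} and by Fang and Zhao \cite{FZ}.

Fang, Yu and Zhao \cite{FYZ} treated one-dimensional time-space periodic semiflows with an $\alpha$-contracting period map, for which a periodic solution $\beta$ attracts all strongly positive periodic data. Their main result \cite[Theorem 2.1]{FYZ} involves two numbers $c^*\le\bar c$. For $c\ge c^*$ a wave of speed $c$ connects $\beta$ to some lower periodic solution. For $c\ge\bar c$, if $0$ is an isolated periodic solution, then either a wave connects $\beta$ to $0$, or one wave leaves $\beta$ and another arrives at $0$. Du, Li and Shen \cite{DLS} extended the monostable theory to $\R^N$; see \cite{DDG} for recent work on monostable parabolic systems.

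Without monostability one expects a stack of waves with ordered speeds, called a propagating terrace. For homogeneous scalar equations see \cite{FM,VVV,Pol}. For scalar periodic equations on the line, terraces were obtained from the zero number by Ducrot, Giletti and Matano \cite{DGM} and by Giletti and Matano \cite{GM}. The latter showed that a terrace exists as soon as some finite stack of waves does. Where the zero number is not available, the results known to us require a stability structure and a counter-propagation property of the unstable states, either assumed or derived from linear instability. This applies to the bistable semiflows of Fang and Zhao \cite{FZb}, the bistable equations in $\R^N$ of Ducrot \cite{Duc}, and the multistable scalar equations in $\R^N$ of Giletti and Rossi \cite{GR,GR2}.

Three questions arise. What survives of \cite[Theorem 2.1]{FYZ} if monostability is dropped? Can its waves be completed to a terrace reaching from $\beta$ to $0$? Is $\bar c$ the right threshold? To answer them we use the following notions, in which $\{Q_t\}$ is a semiflow of time period $\omega$, $e$ is a unit vector, and $E$ is the set of space periodic fixed points of $Q_\omega$ (see Section 2.1).

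\begin{definition}\label{wave}
Let $p>q$ in $E$. A traveling wave of speed $c\in\R$ from $p$ to $q$ is a function $W(t,x,\xi)$, periodic in $(t,x)$ and non-increasing in $\xi$, such that
\[
Q_t\big[z\mapsto W(0,z,e\cdot z+y)\big](x)=W(t,x,e\cdot x+y-ct)\quad\text{for all }t,x\text{ and all }y\in\R,
\]
and $W(t,x,-\infty)=Q_t[p](x)$, $W(t,x,+\infty)=Q_t[q](x)$ uniformly. A wave of speed $+\infty$ (resp.\ $-\infty$) from $p$ to $q$ is an orbit $(v_k)_{k\in\Z}$ of $Q_\omega$, consisting of space periodic functions, which increases from $q$ to $p$ (resp.\ decreases from $p$ to $q$).
\end{definition}

\begin{definition}\label{terrace}
A chain from $p$ to $q$ consists of a compact, totally ordered set $\Gamma\subset E$ of platforms, with maximum $p$ and minimum $q$, and of a wave from $p'$ to $q'$ for each gap $(p',q')$. Here a gap is a pair $p'>q'$ of platforms with no platform strictly between them. The chain is a terrace if the wave of each gap is at least as fast as those of all higher gaps.
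\end{definition}

For finite speeds, Definition \ref{wave} is that of \cite{FYZ}. If in addition $\Gamma$ is finite, a terrace is a terrace in the usual sense. The extra generality cannot be avoided: the heat equation has an arc of platforms and no waves, and fat-tailed dispersal can give $c^*=+\infty$.

In the first part of the paper we assume only that $Q_\omega$ is condensing on translation invariant sets. To each pair $p>q$ in $E$ we attach two numbers $\sigma^\pm\in[-\infty,+\infty]$. Our main result, Theorem \ref{main}, says that for $-\infty\le a\le b\le+\infty$,
\[
\text{a terrace with all speeds in $[a,b]$ exists}\iff a\le\sigma^-\ \text{ and }\ b\ge\sigma^+ .
\]
In particular a terrace always exists, which is a traveling wave counterpart of the Dancer--Hess theorem \cite{DH}. In the monostable case (Theorem \ref{mono}), every $c\ge c^*$ is the top speed of a terrace from $\beta$ to $0$. All its speeds can be taken equal to $c$ exactly when $c\ge\hat c:=\sigma^+$. Here $\hat c\le\bar c$, the inequality can be strict, and $0$ need not be isolated.

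The proof has three steps: (1) replace the constant speed by a slowly increasing function of $\xi$; (2) solve the resulting problem approximately, between two obstacles; (3) read off the whole terrace from a Hausdorff limit of the approximate solutions. Step (1) develops the dilation device of Yagisita \cite{Yag}, which was also used in \cite{FZb}, and it resembles the self-similar viscosity method of Dafermos \cite{Daf}. The iteration in step (2) is a two-sided form of Weinberger's recursion. Our obstacles are sub- and supersolutions only up to a small error, in the spirit of Conley's $\eps$-chains \cite{Con}. This is what makes stability assumptions unnecessary and the thresholds exact.

In the second part we first obtain terraces with explicit speed bounds for time-space periodic cooperative parabolic systems in $\R^N$. We then turn to the competition model
\begin{equation}\label{LV}
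\partial_tu_i=L_iu_i+u_i\big(b_i(t,x)-a_{i1}(t,x)u_1-a_{i2}(t,x)u_2\big),\quad x\in\R,\ i=1,2,
\end{equation}
where $L_i=d_i(t,x)\partial_{xx}-g_i(t,x)\partial_x$. In \cite{FYZ}, following \cite{YZ}, the equality $c^*=\bar c$ is proved for this model under two additional hypotheses (H4) and (H5). We show that (H5) is superfluous. If the invading state is linearly stable, we show that (H4) is equivalent to the existence of a minimal wave speed, and that its non-strict form is equivalent to $c^*=\bar c$.

Section 2 contains the abstract theory, and Section 3 the applications and an example.

\section{Time-space periodic semiflows}

After fixing the setting, we prove the terrace theorem. We then specialize it to monostable semiflows and relate $\sigma^\pm$ to spreading.

\subsection{Preliminaries}

Let $\mc H=\R^N$ or $\Z^N$, and let $\Lambda=\tau_1\Z\times\dots\times\tau_N\Z\subset\mc H$ with $\tau_i>0$. Put $K=\mc H\cap\prod_i[0,\tau_i]$. A function on $\mc H$ is called periodic if it is $\Lambda$-periodic. Let $X=C(\Omega,\R^l)$, with $\Omega$ a compact metric space, carry the componentwise order and the maximum norm. We write $u>v$ if $u\ge v$ and $u\ne v$, and $u\gg v$ if the inequality is strict in every component at every point. A real number is identified with the constant all of whose components equal it.

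Fix a continuous periodic $\beta:\mc H\to X$ with $\beta>0$. Let $\mc C_\beta$ be the set of continuous $u:\mc H\to X$ with $0\le u\le\beta$, with the metrizable topology of locally uniform convergence. Let $\mc T=\R_+$ or $\Z_+$, and $0<\omega\in\mc T$. Throughout, $\{Q_t\}_{t\in\mc T}$ is a \emph{time-space periodic monotone semiflow}. This means that the maps $Q_t$, from $\mc C_\beta$ to the bounded continuous functions $\mc H\to X$, preserve order and commute with translations in $\Lambda$, that $Q_t[u]$ is continuous in $(t,u)$, and that
\[
Q_0=I,\qquad Q_t[0]=0,\qquad Q_\omega[\beta]=\beta,\qquad Q_tQ_\omega=Q_{t+\omega}.
\]
We write $Q=Q_\omega$. The set $E$ of periodic fixed points of $Q$ in $\mc C_\beta$ is identified with the set of time-space periodic solutions.

For $U\subset\mc C_\beta$, let $\alpha(U)$ be the Kuratowski measure of noncompactness of $U|_K$ in $C(K,X)$. A set $U$ invariant under translations in $\Lambda$ is precompact if and only if $\alpha(U)=0$. Our only standing assumption is the following.
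\begin{enumerate}
\item[(C)] {\sc (Condensing)} $\alpha(Q[U])<\alpha(U)$ for every $\Lambda$-invariant $U\subset\mc C_\beta$ with $\alpha(U)>0$.
\end{enumerate}
It follows from hypothesis (A2) of \cite{FYZ}, which asks that $\alpha(Q[U])\le\kappa\alpha(U)$ for all $U$, with $\kappa<1$. By (C), the closed set $E=Q[E]$ is compact.

Two simple tools will be used often. First, a monotone family in a compact subset of $\mc C_\beta$ converges, since its pointwise limit is its only cluster point. Second, if $(x_j,\zeta_j)_{j\ge1}$ is dense in $\mc H\times\Omega$, then
\[
J(u)=\sum_j2^{-j}\sum_{i=1}^lu_i(x_j)(\zeta_j)
\]
is continuous on $\mc C_\beta$, and $J(u)>J(v)$ whenever $u>v$.

Fix a unit vector $e\in\R^N$. The \emph{slices} of a function $\psi:\mc H\times\R\to X$ are $\psi^y(x)=\psi(x,e\cdot x+y)$, $y\in\R$. We call $\psi$ a \emph{profile} if it is periodic in $x$, non-increasing in $\xi$, and $\mc S(\psi)=\{\psi^y:y\in\R\}$ is a precompact subset of $\mc C_\beta$. Continuity in $\xi$ is not required. Periodicity is equivalent to
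\begin{equation}\label{cocycle}
\psi^y(\cdot+k)=\psi^{y+e\cdot k},\qquad y\in\R,\ k\in\Lambda,
\end{equation}
so $\mc S(\psi)$ is $\Lambda$-invariant. The limits $\psi^{\pm\infty}$ exist in $\mc C_\beta$ and are periodic, and $\psi(x,\xi)\to\psi^{\pm\infty}(x)$ uniformly in $x$ as $\xi\to\pm\infty$. We say that $\psi$ goes \emph{from $\psi^{-\infty}$ to $\psi^{+\infty}$}. Maxima, minima and $\xi$-translates of profiles are profiles.

For $c\in\R$ and a profile $\psi$, define $P_c\psi$ by
\[
(P_c\psi)^y=Q[\psi^{y+c\omega}].
\]
By \eqref{cocycle}, this is a profile from $Q[\psi^{-\infty}]$ to $Q[\psi^{+\infty}]$. The operator $P_c$ preserves order, commutes with $\xi$-translations, and is non-increasing in $c$.

As in \cite{FYZ}, waves of finite speed $c$ correspond to profiles with $P_c\psi=\psi$. Given such a profile, $W(t,x,\xi)=Q_t[\psi^{\xi+ct-e\cdot x}](x)$ is a wave. It is periodic in $t$ because $Q[\psi^{y+c\omega}]=\psi^y$, and its limits are uniform by joint continuity. Conversely, if $W$ is a wave and $\psi=W(0,\cdot,\cdot)$, then $Q[\psi^{y+c\omega}]=\psi^y$. Hence $\mc S(\psi)=Q[\mc S(\psi)]$ is precompact by (C).

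\begin{definition}
Let $\delta\ge0$. A profile $\psi$ is $\delta$-lower for the speed $c\in\R$ if $\psi\le P_c\psi+\delta$, and $\delta$-upper if $\psi\ge P_c\psi-\delta$. If $\delta=0$ we say lower and upper. For $p>q$ in $E$, set
\begin{align*}
\sigma^-(p,q)&=\sup\{c:\text{ for each $\delta>0$, some profile from $p$ to $q$ is $\delta$-lower for }c\},\\
\sigma^+(p,q)&=\inf\{c:\text{ for each $\delta>0$, some profile from $p$ to $q$ is $\delta$-upper for }c\},
\end{align*}
with $\sup\emptyset=-\infty$ and $\inf\emptyset=+\infty$.
\end{definition}

A $\delta$-lower profile remains so for smaller speeds, and a $\delta$-upper one for larger speeds. No order between $\sigma^-$ and $\sigma^+$ is implied. Let $\rho(\xi)=\min\{1,\max\{0,-\xi\}\}$. For periodic $u\ge v$ in $\mc C_\beta$, the \emph{ramp} from $u$ to $v$ is the profile $v+\rho(\xi)(u-v)$.

\begin{lemma}\label{glue}
Fix $c\in\R$ and $\delta>0$. For periodic $u\ge v$ in $\mc C_\beta$, write $u\rhd v$ if some profile from $u$ to $v$ is $\delta'$-lower for $c$, with $\delta'<\delta$.
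\begin{enumerate}
\item[(i)] If $u\ge v$ and $u\le Q[v]+\delta'$ with $0\le\delta'<\delta$, then $u\rhd v$.
\item[(ii)] If $u\rhd v$, the profile can be chosen equal to $u$ near $\xi=-\infty$ and to $v$ near $\xi=+\infty$.
\item[(iii)] If $u\rhd v$ and $v\rhd w$, then $u\rhd w$.
\end{enumerate}
The same holds for upper profiles, with the condition $v\ge Q[u]-\delta'$ in (i).
\end{lemma}

\begin{proof}
For (i), the ramp $r$ from $u$ to $v$ satisfies $P_cr\ge Q[v]\ge r-\delta'$.

The other parts rest on a locality property. Let $\psi$ be a profile and $\eps>0$. The map $Q$ is continuous at each point of the compact set $\overline{\mc S(\psi)}$. So there are $\eta,R_0>0$ such that $\|Q[f]-Q[g]\|\le\eps$ on $K$ whenever $f\in\mc S(\psi)$, $g\in\mc C_\beta$, and $\|f-g\|\le\eta$ on $\{|x|\le R_0\}$. With $M=R_0+\operatorname{diam}K+|c|\omega$ it follows that, for every profile $\chi$ and every $\xi$,
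\begin{equation}\label{local}
\|\chi-\psi\|\le\eta\text{ on }\mc H\times[\xi-M,\xi+M]\ \Longrightarrow\ \|P_c\chi-P_c\psi\|\le\eps\text{ on }\mc H\times\{\xi\}.
\end{equation}

For (ii), let $\psi$ realize $u\rhd v$. The profiles
\[
\max\big\{r(x,\xi+R),\min\{\psi(x,\xi),r(x,\xi-R)\}\big\}
\]
have the required form and tend uniformly to $\psi$ as $R\to\infty$. By \eqref{local} they realize $u\rhd v$ for large $R$.

For (iii), use (ii) to choose profiles $\psi$ and $\chi$ realizing the two relations, with $\psi=v$ for $\xi\ge0$ and $\chi=v$ for $\xi\le0$. The profile $\psi(x,\xi)+\chi(x,\xi-2R)-v(x)$ equals $\psi$ for $\xi\le2R$, and equals the translate of $\chi$ for $\xi\ge0$. For large $R$, apply \eqref{local} to $\psi$ when $\xi\le R$, and to that translate when $\xi\ge R$.
\end{proof}

\subsection{Propagating terraces}

We first introduce an operator whose speed varies with $\xi$. Given real $a<b$ and $n\ge1$, choose an integer $m$ with $h=(b-a)/m\le1/n$. For $0\le j\le m$ put $c_j=a+jh$, and set
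\[
\gamma(\xi)=\min\{b,\max\{a,a+h\xi/n\}\},\qquad\theta_j(\xi)=\max\{0,1-|\gamma(\xi)-c_j|/h\},
\]
\begin{equation}\label{S}
S\psi(x,\xi)=\sum_{j=0}^m\theta_j(\xi)P_{c_j}\psi(x,\xi).
\end{equation}
Thus $S\psi(x,\xi)$ is the piecewise linear interpolant of $c\mapsto P_c\psi(x,\xi)$, evaluated at $\gamma(\xi)$. The interpolant is non-increasing in both $c$ and $\xi$. Hence $S$ maps profiles to profiles, and it preserves order. Note that $S\psi=P_a\psi$ for $\xi\le0$, that $S\psi=P_b\psi$ for $\xi\ge mn$, and that
\begin{equation}\label{theta}
\sum_j\theta_j=1,\qquad\sum_j|\theta_j(\xi)-\theta_j(\xi')|\le2|\xi-\xi'|/n.
\end{equation}

\begin{lemma}\label{fix}
Let $\underline\psi\le\overline\psi$ be profiles, and let $S$ be given by \eqref{S} or be equal to some $P_c$. Put $F\psi=\max\{\underline\psi,\min\{\overline\psi,S\psi\}\}$. Then $F^k\underline\psi$ increases to a profile $\psi$ with $F\psi=\psi$, each slice converging in $\mc C_\beta$.
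\end{lemma}

\begin{proof}
The sequence is non-decreasing, since $F$ preserves order and $F\underline\psi\ge\underline\psi$. Let $U=\bigcup_{k\ge0}\mc S(F^k\underline\psi)$. Apart from the precompact set $\mc S(\underline\psi)$, the elements of $U$ have the form
\[
x\mapsto\max\Big\{\underline\psi^y(x),\min\Big\{\overline\psi^y(x),\sum_j\theta_j(e\cdot x+y)v_j(x)\Big\}\Big\},\qquad v_j\in Q[U].
\]
As an element of $C(K,X)$, this is $1$-Lipschitz in $(v_j)$ for the norm $\max_j\|v_j\|_{C(K,X)}$. It is also Lipschitz in the remaining data, which range over a precompact set as $y$ varies. Cover that set by finitely many small sets, and cover $Q[U]|_K$ by finitely many sets of diameter less than $\alpha(Q[U])+\eps$. This gives $\alpha(U)\le\alpha(Q[U])$, so $U$ is precompact by (C). Therefore each slice converges, the limit is a profile, and $F\psi=\psi$ by the continuity of $Q$.
\end{proof}

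\begin{lemma}\label{approx}
Let $p>q$ in $E$ and $-\infty\le a\le b\le+\infty$, with $a\le\sigma^-(p,q)$ and $b\ge\sigma^+(p,q)$. There exist real numbers $a_n\to a$ and $b_n\to b$, non-decreasing $\frac1n$-Lipschitz functions $\gamma_n:\R\to[a_n,b_n]$, and profiles $\psi_n$ from $p$ to $q$, with the following properties.
\begin{enumerate}
\item[(i)] $U=\bigcup_n\mc S(\psi_n)$ is precompact.
\item[(ii)] Let $(y_n)$ be any real sequence and $z_n=y_n+\omega\gamma_n(y_n)$. For fixed $x$, $y$ and $\eps>0$, and all large $n$,
\begin{equation}\label{sand}
Q[\psi_n^{z_n+y+\eps}](x)-\tfrac1n\le\psi_n^{y_n+y}(x)\le Q[\psi_n^{z_n+y-\eps}](x)+\tfrac1n .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r$ be the ramp from $p$ to $q$. We have $P_cr\ge q=r$ for $\xi\ge0$. For $\xi\le0$ we have $P_cr(x,\xi)\ge P_0r(x,c\omega)$, which tends to $p(x)$ uniformly as $c\to-\infty$. So for any $\delta>0$, $r$ is $\delta$-lower for all sufficiently negative speeds. Likewise it is $\delta$-upper for all sufficiently large speeds.

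Use this if $a=-\infty$ or $b=+\infty$, and the definition of $\sigma^\pm$ otherwise. We find real $a_n<b_n$ tending to $a$ and $b$, and profiles $\underline\psi_n,\overline\psi_n$ from $p$ to $q$ which are $\frac1n$-lower for $a_n$ and $\frac1n$-upper for $b_n$, respectively. Let $S_n$ and $\gamma_n$ be given by \eqref{S} for $a_n,b_n,n$, with integer $m=m_n$. By Lemma \ref{glue}(ii) and a translation, we may assume that $\underline\psi_n=q$ for $\xi\ge0$ and $\overline\psi_n=p$ for $\xi\le mn$. Then $\underline\psi_n\le\overline\psi_n$. Let $\psi_n$ be the profile of Lemma \ref{fix}. It lies between these two, so it goes from $p$ to $q$.

For $\xi\le0$ we have $S_n\psi_n\ge P_{a_n}\underline\psi_n\ge\underline\psi_n-\frac1n$. For $\xi\ge0$ we have $S_n\psi_n\ge q=\underline\psi_n$. In the same way $S_n\psi_n\le\overline\psi_n+\frac1n$ everywhere. Hence $F\psi_n=\psi_n$ gives
\begin{equation}\label{err}
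\|\psi_n-S_n\psi_n\|\le1/n\quad\text{on }\mc H\times\R.
\end{equation}
At $\xi=e\cdot x+y_n+y$, the speeds $c_j$ with $\theta_j(\xi)\ne0$ differ from $\gamma_n(y_n)$ by at most $(1+|e\cdot x+y|)/n$. This proves (ii).

By \eqref{theta} and \eqref{err}, each $\psi_n^y|_K$ is within $C/n$ of $\sum_j\theta_j(y)Q[\psi_n^{y+c_j\omega}]|_K$, with $C$ independent of $n$ and $y$. The latter function lies in the convex hull of $Q[U]|_K$. The Kuratowski measure is unchanged by taking convex hulls, and by removing finitely many of the precompact sets $\mc S(\psi_n)$. Thus $\alpha(U)\le\alpha(Q[U])+2C/n$ for every $n$, and (C) yields (i).
\end{proof}

The next lemma uses a Helly-type selection, as in \cite{FZb}.

\begin{lemma}\label{helly}
In the situation of Lemma \ref{approx}, let $(y_n)$ be a real sequence. There is a profile $\phi$ such that, along a subsequence, $\gamma_n(y_n)\to c\in[a,b]$ and $\psi_n^{y_n+y}\to\phi^y$ for all but countably many $y$. It is lower for every real speed $c'<c$ and upper for every real speed $c'>c$. If $c$ is finite, then $P_c\phi=\phi$.
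\end{lemma}

\begin{proof}
By a diagonal argument we may assume that $\gamma_n(y_n)\to c$, and that $\psi_n^{y_n+s}\to v^s\in\overline U$ for every rational $s$. Put $\phi^y=\lim_{s\uparrow y}v^s$. This family is non-increasing and left continuous. It is continuous wherever the monotone function $J(\phi^y)$ is, hence off a countable set. At each continuity point, squeezing between rationals gives $\psi_n^{y_n+y}\to\phi^y$. So \eqref{cocycle} holds for $\phi$ off a countable set, and then everywhere by left continuity. Thus $\phi$ is a profile.

If $c'<c$, then \eqref{sand} gives $\psi_n^{y_n+y}(x)\le Q[\psi_n^{y_n+y+c'\omega}](x)+\frac1n$ for large $n$. Hence $\phi^y\le Q[\phi^{y+c'\omega}]$ off a countable set, and everywhere by left continuity. The case $c'>c$ is symmetric. If $c$ is finite, let $c'\to c$ from both sides. We get $\phi^y=Q[\phi^{y+c\omega}]$ whenever $y+c\omega$ is a continuity point, and therefore for all $y$.
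\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $\{Q_t\}_{t\in\mc T}$ be a time-space periodic monotone semiflow satisfying (C). Let $e$ be a unit vector, $p>q$ in $E$, and $-\infty\le a\le b\le+\infty$. The following are equivalent:
\begin{enumerate}
\item[(1)] there is a terrace from $p$ to $q$ with all speeds in $[a,b]$;
\item[(2)] there is a chain from $p$ to $q$ with all speeds in $[a,b]$;
\item[(3)] $a\le\sigma^-(p,q)$ and $b\ge\sigma^+(p,q)$.
\end{enumerate}
In particular, a terrace from $p$ to $q$ always exists. One with all speeds equal to $c$ exists if and only if $\sigma^+(p,q)\le c\le\sigma^-(p,q)$.
\end{theorem}

\begin{proof}
Clearly (1) implies (2).

\smallskip\noindent
{\it (2) implies (3).} We prove $a\le\sigma^-$; the other inequality is symmetric. Assume $a>-\infty$, and fix a real $c\le a$ and $\delta>0$. We must show that $p\rhd q$.

The map $J$ is a homeomorphism of $\Gamma$ onto a compact subset of $\R$. Choose $\eta>0$ so that platforms with $|J(u)-J(v)|<\eta$ satisfy $\|u-v\|_\infty<\delta$. Cut $[J(q),J(p)]$ into finitely many closed intervals shorter than $\eta$. In each interval that meets $J(\Gamma)$, select the largest and the smallest point of $J(\Gamma)$. This gives platforms $p=u_0>\dots>u_m=q$ such that each consecutive pair is at distance less than $\delta$ or is a gap.

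In the first case $u_i\rhd u_{i+1}$ by Lemma \ref{glue}(i). If the pair is a gap of finite speed, its wave is a lower profile for $c$. If it is a gap of speed $+\infty$ with orbit $(v_k)$, Lemma \ref{glue}(i) gives, for large $k$,
\[
u_i\rhd v_k\rhd v_{k-1}\rhd\dots\rhd v_{-k}\rhd u_{i+1}.
\]
By Lemma \ref{glue}(iii), $p\rhd q$.

\smallskip\noindent
{\it (3) implies (1).} Take $\psi_n$, $\gamma_n$ and $U$ from Lemma \ref{approx}. Since $\overline U$ is compact, we may assume that $\overline{\mc S(\psi_n)}$ converges in the Hausdorff metric to a compact set $\Sigma$. Every element of $\Sigma$ is the limit of a sequence $\psi_n^{y_n}$, and every cluster point of such a sequence lies in $\Sigma$. So $\Sigma$ is totally ordered, with maximum $p$ and minimum $q$. Let $\Sigma^{per}$ be the set of its periodic elements, and put
\[
\Gamma=\Sigma\cap E.
\]
We note that
\begin{equation}\label{flat}
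\text{if $\psi_n^{y_n}\to w\in\Sigma^{per}$, then $\psi_n^{y_n+y}\to w$ for every $y\in\R$.}
\end{equation}
Indeed, this holds for $y\in e\cdot\Lambda$ by \eqref{cocycle}, and then for all $y$ by monotonicity.

\smallskip\noindent
{\it Step 1: $Q[\Sigma^{per}]=\Sigma^{per}$.} Let $w\in\Sigma^{per}$. First write $w=\lim\psi_n^{z_n}$. As $\gamma_n$ is bounded and continuous, we can solve $y_n+\omega\gamma_n(y_n)=z_n$. By \eqref{sand} and \eqref{flat}, $\psi_n^{y_n}\to Q[w]$ pointwise, and hence in $\overline U$. So $Q[w]\in\Sigma^{per}$.

Next write $w=\lim\psi_n^{y_n}$ and put $z_n=y_n+\omega\gamma_n(y_n)$. Let $\chi$ be the profile that Lemma \ref{helly} associates with the sequence $(z_n)$. By \eqref{sand} and \eqref{flat}, $Q[\chi^{y+1}]\le w\le Q[\chi^{y-1}]$ for all but countably many $y$. Hence $w=Q[\chi^{+\infty}]$, and $\chi^{+\infty}\in\Sigma^{per}$.

\smallskip\noindent
{\it Step 2: the speeds.} To each gap $G=(p',q')$ of $\Gamma$ we attach a sequence $y_n^G$.
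\begin{enumerate}
\item[(A)] If no element of $\Sigma^{per}$ lies strictly between $q'$ and $p'$, fix $s\in(J(q'),J(p'))$ and put $y_n^G=\sup\{y:J(\psi_n^y)\ge s\}\in\R$.
\item[(B)] Otherwise, fix $v\in\Sigma^{per}$ with $q'<v<p'$, and choose $y_n^G$ with $\psi_n^{y_n^G}\to v$.
\end{enumerate}
There are at most countably many gaps, since $J$ sends them to disjoint open intervals. Passing to a subsequence, which does not change $\Sigma$, we have $\gamma_n(y_n^G)\to c_G\in[a,b]$ for every $G$. In both cases
\[
\liminf_nJ(\psi_n^{y_n^G-1})>J(q'),\qquad\limsup_nJ(\psi_n^{y_n^G+1})<J(p').
\]
Thus, if $G$ lies above $G'$, then $y_n^G-1<y_n^{G'}+1$ for large $n$. Since $\gamma_n$ is non-decreasing and $\frac1n$-Lipschitz, $c_G\le c_{G'}$. It remains to fill each gap $G$ with a wave of speed $c_G$. We write $y_n=y_n^G$.

\smallskip\noindent
{\it Step 3: gaps of type (A).} Let $\phi$ be given by Lemma \ref{helly}. Then $\phi^{\pm\infty}\in\Sigma^{per}$ and $J(\phi^{-\infty})\ge s\ge J(\phi^{+\infty})$. Hence $\phi^{-\infty}\ge p'$ and $\phi^{+\infty}\le q'$.

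Write $p'=\lim\psi_n^{w_n}$. By \eqref{flat}, for each $y$ we have $J(\psi_n^{w_n+y})>s$ for large $n$. So $y_n-w_n\to+\infty$, which gives $\phi\le p'$. Similarly $\phi\ge q'$. Thus $\phi$ goes from $p'$ to $q'$.

If $c_G=+\infty$, then $\phi^y\le Q[\phi^{y+c'\omega}]$ for all $c'$. Letting $c'\to+\infty$ gives $\phi^y\le q'$ for all $y$, which is false. The case $c_G=-\infty$ is excluded in the same way. So $c_G$ is finite, and $\phi$ is a wave of speed $c_G$.

\smallskip\noindent
{\it Step 4: gaps of type (B).} Now $\phi\equiv v$ by \eqref{flat}, and $Q[v]\ne v$ because $v\notin\Gamma$. By Lemma \ref{helly}, either $c_G=+\infty$ and $Q[v]>v$, or $c_G=-\infty$ and $Q[v]<v$. We treat the first case; the second is symmetric.

By Step 1 there is an orbit $(v_k)_{k\in\Z}$ in $\Sigma^{per}$ with $v_0=v$. It is non-decreasing for $k\ge0$, and stays below $p'$. For $k<0$, the inequality $v_k\ge v_{k+1}$ would imply $v_0\ge v_1$, and $v_k\le q'$ would imply $v\le q'$. As $\Sigma$ is totally ordered, we get $q'<v_k<v_{k+1}$ for $k<0$. The limits of $v_k$ as $k\to\pm\infty$ are therefore elements of $\Gamma$ between $q'$ and $p'$, on opposite sides of $v$. So they are $p'$ and $q'$, and $(v_k)$ is a wave of speed $+\infty$.
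\end{proof}

\subsection{Monostable traveling waves}

In this subsection we add the monostability hypothesis of \cite{FYZ}.
\begin{enumerate}
\item[(A1)] $\beta\gg0$, and $Q^n[u]\to\beta$ for every periodic $u\in\mc C_\beta$ with $u\gg0$.
\end{enumerate}
Then $\beta$ is isolated in $E$, so every chain starting from $\beta$ has a top wave.

We recall Weinberger's recursion. Let $\varphi=\frac12\rho(\xi)\beta(x)$, $A_0^c=\varphi$, and $A^c_{k+1}=\max\{\varphi,P_cA_k^c\}$. By Lemma \ref{fix} with $\overline\psi\equiv\beta$, this sequence increases to a profile $A^c=\max\{\varphi,P_cA^c\}$. By induction, $A^c$ is the least profile above $\varphi$ that is upper for $c$. Its limit at $-\infty$ is at least $Q^n[\beta/2]$ for all $n$, so it equals $\beta$. Its limit $q_c$ at $+\infty$ belongs to $E$ and is non-increasing in $c$. Set
\[
c^*=\sup\{c:q_c=\beta\},\qquad\bar c=\sup\{c:q_c\ne0\},\qquad\hat c=\sigma^+(\beta,0).
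\]
The first two parts of the next lemma are standard (cf.\ \cite{Wein,LWL}). Part (i) characterizes $q_c$ without reference to $\varphi$. Hence for $N=1$ and $e=1$, $c^*$ and $\bar c$ are the numbers $c_+^*$ and $\bar c_+$ of \cite{FYZ}.

\begin{lemma}\label{wein}
Assume (A1) and (C).
\begin{enumerate}
\item[(i)] If $\psi$ is upper for $c$ and $\psi^{-\infty}=\beta$, then $\psi^{+\infty}\ge q_c$.
\item[(ii)] $c^*>-\infty$, and $q_c\ne\beta$ for every real $c\ge c^*$.
\item[(iii)] $\sigma^-(\beta,q)=+\infty$ for every $q\in E\setminus\{\beta\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A translate of $\psi$ lies above $\varphi$, hence above $A^c$.

(ii) We claim that $A^c(\cdot,1)\ge\beta/2$ implies $q_c=\beta$. Indeed, $A^c(\cdot,\cdot+1)$ then lies above $\varphi$, hence above $A^c$. So $A^c$ is independent of $\xi$.

Choose $k$ with $Q^k[\beta/2]\gg\beta/2$. Then $A^c(\cdot,1)\ge P_0^k\varphi(\cdot,1+kc\omega)\ge\beta/2$ for sufficiently negative $c$, so $c^*>-\infty$. Next suppose $q_c=\beta$. Then $A^c\equiv\beta$, so $A_k^c(\cdot,2)\ge\beta/2$ for some $k$. For $c'>c$, induction gives $A_k^{c'}(\cdot,\xi)\ge A_k^c(\cdot,\xi+k(c'-c)\omega)$. By the claim, $q_{c'}=\beta$ for $c'$ close to $c$. Thus $c<c^*$.

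(iii) Fix $c$ and $\delta$, and choose $\eta\in(0,1)$ with $\eta\|\beta\|_\infty<\delta$. Put $v_0=q+\eta(\beta-q)\gg0$ and $v_{k+1}=\max\{v_0,Q[v_k]\}$. This sequence is non-decreasing, and $Q[v_k]\ge Q^{k+1}[v_0]\to\beta$. Since $Q[v_k]\ge q$, we have $v_{k+1}\le Q[v_k]+\eta\|\beta\|_\infty$. Lemma \ref{glue} gives $\beta\rhd v_k\rhd\dots\rhd v_0\rhd q$ for large $k$, so $\beta\rhd q$.
\end{proof}

\begin{theorem}\label{mono}
Assume (A1) and (C). Then $-\infty<c^*\le\hat c\le\bar c\le+\infty$, and the following hold for $c\in\R$.
\begin{enumerate}
\item[(1)] A terrace from $\beta$ to $0$ whose top wave has speed $c$ exists if and only if $c\ge c^*$. It can be chosen with all speeds in $[c,\max\{c,\hat c\}]$.
\item[(2)] A terrace from $\beta$ to $0$ with all speeds equal to $c$ exists if and only if $c\ge\hat c$.
\item[(3)] No wave of speed $c<c^*$ starts from $\beta$, and no wave of speed $c<\bar c$ goes from $\beta$ to $0$.
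\end{enumerate}
\end{theorem}

\begin{proof}
Statement (3) follows from Lemma \ref{wein}(i). Statement (2) follows from Theorem \ref{main} and Lemma \ref{wein}(iii). Applying (3) to the top wave gives $c^*\le\hat c$, and the necessity in (1). For $c>\bar c$, $A^c$ is an upper profile from $\beta$ to $0$, so $\hat c\le\bar c$.

It remains to construct the terrace in (1) when $c^*\le c<\hat c$. Then $q=q_c$ differs from both $\beta$ and $0$. If $\psi$ is a $\delta$-upper profile from $\beta$ to $0$, then $\min\{\psi,q\}$ is a $\delta$-upper profile from $q$ to $0$ for the same speed. Hence $\sigma^+(q,0)\le\hat c$. Theorem \ref{main} gives a terrace from $q$ to $0$ with speeds in $[-\infty,\hat c]$.

Consider the set formed by $q$ and the lower ends of all gaps of this terrace with speed at most $c$. Let $q'$ be the least element of its closure. Since the speeds are ordered, the gaps above $q'$ have speed at most $c$, and those below $q'$ have speed in $(c,\hat c]$.

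If $q'<q$, Theorem \ref{main} applied to the part above $q'$ gives $\sigma^+(q,q')\le c$. Gluing with $A^c$ by Lemma \ref{glue}, we obtain $\sigma^+(\beta,q')\le c$. This inequality also holds if $q'=q$. By Lemma \ref{wein}(iii) and Theorem \ref{main}, there is a terrace from $\beta$ to $q'$ with all speeds equal to $c$. Appending the part of the first terrace below $q'$ completes the proof.
\end{proof}

\begin{remark}
{\rm Theorem \ref{mono} contains \cite[Theorem 2.1]{FYZ}. The top wave in (1) is the wave of its first assertion, and (3) is its third assertion. If $0$ is isolated in $E$, the terrace in (2) has a top gap $(\beta,\alpha_2)$ and a bottom gap $(\alpha_1,0)$. Either they coincide, or $0<\alpha_1\le\alpha_2<\beta$. This is the alternative in its second assertion, now valid for all $c\ge\hat c$. Section 3.3 shows that $\bar c-\hat c$ can be arbitrarily large.}
\end{remark}

\subsection{Spreading speeds}

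We drop (A1) again. The numbers $\sigma^\pm=\sigma^\pm(\beta,0)$ constrain the spreading of every front-like solution.

\begin{theorem}\label{spread}
Assume (C). Let $u\in\mc C_\beta$ satisfy $u-\beta\to0$ as $e\cdot x\to-\infty$ and $u\to0$ as $e\cdot x\to+\infty$, uniformly. Then
\begin{align*}
&\liminf_{n\to\infty}\ \sup_{e\cdot x\ge cn\omega}\|Q^n[u](x)\|>0&&\text{for }c<\sigma^+,\\
&\liminf_{n\to\infty}\ \sup_{e\cdot x\le cn\omega}\|Q^n[u](x)-\beta(x)\|>0&&\text{for }c>\sigma^-.
\end{align*}
Consequently, let $a\le b$, and suppose that for one such $u$ the first supremum tends to $0$ for all $c>b$ and the second for all $c<a$. Then there is a terrace from $\beta$ to $0$ with speeds in $[a,b]$.
\end{theorem}

\begin{proof}
We prove the first inequality. The second is symmetric, and the last assertion then follows from Theorem \ref{main}.

Choose a continuous non-decreasing $m$ with $m(-\infty)=0$, $m(+\infty)=\|\beta\|_\infty$ and $u(x)\ge\beta(x)-m(e\cdot x)$. Then $\phi=\max\{0,\beta(x)-m(\xi)\}$ is a profile from $\beta$ to $0$ with $\phi^0\le u$. Fix $c'\in(c,\sigma^+)$. We have $Q^n[u](x)\ge P_{c'}^n\phi(x,e\cdot x-c'n\omega)$.

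Suppose the lower limit is zero, and let $\delta>0$. Each point of $\mc H$ has a $\Lambda$-translate $x$ with $0\le e\cdot x-cn\omega\le D:=\max_i\tau_i$. So for arbitrarily large $n$ we have $P_{c'}^n\phi\le\delta$ on $\xi\ge D-(c'-c)n\omega$. If $n$ is large, $\phi\ge\beta-\delta$ for the remaining $\xi$. Thus $P_{c'}^n\phi\le\phi+\delta$ for some $n\ge1$. The profile $\psi=\min_{0\le k<n}P_{c'}^k\phi$ goes from $\beta$ to $0$, and
\[
P_{c'}\psi\le\min_{1\le k\le n}P_{c'}^k\phi\le\psi+\delta.
\]
Since $\delta$ is arbitrary, $\sigma^+\le c'$, a contradiction.
\end{proof}

\section{Cooperative and competitive models}

In this section all coefficients are H\"older continuous and time-space periodic, and all diffusion operators are uniformly elliptic. For functions of $(t,x)$, periodic means periodic in both variables.

\subsection{Cooperative systems}

Consider
\begin{equation}\label{RD}
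\partial_tu_i=\operatorname{tr}\big(D_i(t,x)\nabla^2u_i\big)-g_i(t,x)\cdot\nabla u_i+f_i(t,x,u),\quad x\in\R^N,\ 1\le i\le l,
\end{equation}
or briefly $\partial_tu=\mc Lu+f(t,x,u)$. Here $f$ is locally Lipschitz in $u$, uniformly in $(t,x)$, and $f_i$ is non-decreasing in $u_j$ for $j\ne i$. Take any two distinct ordered periodic solutions. After subtracting the smaller one, they are $0$ and $\beta(t,x)$. By the comparison principle and parabolic estimates, \eqref{RD} generates a time-space periodic monotone semiflow between them. Its period map is compact, so (C) holds.

Let $\kappa>0$ be a Lipschitz constant of $f$ in $u$ on $\{0\le u\le\beta\}$, for the maximum norm. Put
\[
d=\max_{i,t,x}e\cdot D_ie,\qquad C_0=2\sqrt{d\kappa}+\max_{i,t,x}|g_i\cdot e|.
\]
A periodic solution $w$ is \emph{linearly unstable} if the linearization at $w$ has a solution $e^{\lambda t}\varphi(t,x)$ with $\lambda>0$ and $\varphi\gg0$ periodic.

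\begin{theorem}\label{coop}
Let $e$ be any unit vector.
\begin{enumerate}
\item[(1)] System \eqref{RD} has a terrace from $\beta$ to $0$ with all speeds in $[-C_0,C_0]$.
\item[(2)] Suppose also that $D_uf$ exists, is H\"older continuous, and has positive off-diagonal entries (no sign condition if $l=1$). Then no platform of this terrace other than $0$ and $\beta$ is linearly unstable. In particular, if all periodic solutions strictly between $0$ and $\beta$ are linearly unstable, a single wave goes from $\beta$ to $0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) If $u$ is a solution with $0\le u\le\beta$, then $u$ and $\beta-u$ are subsolutions of the cooperative system $\partial_tz=\mc Lz+\kappa\max_jz_j$. With $\mu=\sqrt{\kappa/d}$, the functions $\exp(\mu C_0t\pm\mu(e\cdot x+y))$ are supersolutions of that system. Hence $\min\{\beta(0,x),\exp(-\mu\xi)\}$ is an upper profile for $C_0$, and $\max\{0,\beta(0,x)-\exp(\mu\xi)\}$ is a lower profile for $-C_0$. Apply Theorem \ref{main}.

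(2) Suppose that $w\ne0,\beta$ is a linearly unstable platform. Let $B(t,x)$ be the matrix $D_uf(t,x,w)$ with $\eps$ subtracted from every entry. For small $\eps>0$ the system
\begin{equation}\label{lin}
\partial_tz=\mc Lz+Bz
\end{equation}
is cooperative, and $e^{\lambda t/2}\varphi$ is a subsolution.

\smallskip\noindent
{\it Claim.} System \eqref{lin} has no bounded continuous supersolution $z\gg0$ on $t\ge0$.

\smallskip
Otherwise, let $h$ solve \eqref{lin} with a compactly supported datum $0\le h(0,\cdot)\le z(0,\cdot)$ that is positive on $K$. Then $h\le z$, so $h$ is bounded. Comparison with $Ce^{Ct\pm x_j}$, for large $C$, gives $h\le Ce^{Ct-|x|_\infty}$. So the solution $H(t,x)=\sum_{k\in\Lambda}h(t,x+k)$ is $O((1+t)^N)$. But $H(0,\cdot)$ is periodic and positive, so $H$ dominates a positive multiple of $e^{\lambda t/2}\varphi$. This proves the claim.

There is $\eta>0$ with the following property: if a solution $u$ of \eqref{RD} lies above or below $w$, then $|u-w|$ is a supersolution of \eqref{lin} wherever $\|u-w\|\le\eta$. By the strong maximum principle and the claim, $w$ is isolated among the platforms. So the terrace contains a wave $W_1$ ending at $w$ and a wave $W_2$ starting from $w$, with speeds $c_1\le c_2$.

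Put $V_1=W_1-w$ and $V_2=w-W_2$. Choose $R$ with $\|V_1\|\le\eta$ for $\xi\ge R$ and $\|V_2\|\le\eta$ for $\xi\le-R$. By the strong maximum principle, periodicity and monotonicity in $\xi$, there is $m\in(0,\eta)$ with $V_1\ge m$ for $\xi\le R$ and $V_2\ge m$ for $\xi\ge-R$. Let
\[
\xi_1=e\cdot x-c_1t+Y,\quad\xi_2=e\cdot x-c_2t-Y,\quad z=\min\{V_1(t,x,\xi_1),V_2(t,x,\xi_2)\}.
\]
For $t\ge0$ we have $\xi_1-\xi_2\ge2Y$. If $Y$ is large, then $V_2\ll m\le V_1$ where $\xi_1\le R$, and $V_1\ll m\le V_2$ where $\xi_2\ge-R$. So whenever $V_j$ realizes the minimum in some component, it satisfies the supersolution inequality there. Since \eqref{lin} is cooperative, $z$ is a bounded positive generalized supersolution. This contradicts the claim.
\end{proof}

Part (1) needs no information on the periodic solutions between $0$ and $\beta$. The last assertion of (2) extends the existence of bistable fronts with linearly unstable intermediate states \cite{Duc,GR} to systems with advection and time periodicity. It requires no stability of $0$ or $\beta$. We make no claim about uniqueness or attractivity of the terrace; for scalar multistable equations see \cite{GR2}.

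\subsection{Two species competition model}

Consider \eqref{LV} with $a_{ij}>0$, space period $\tau$, and $e=1$. For periodic $m$ and $\mu\in\R$, let $\lambda_i(m,\mu)$ be the number $\lambda$ for which $w_t=L_iw+mw$ has a solution $e^{\mu x+\lambda t}\varphi(t,x)$ with $\varphi>0$ periodic. This principal eigenvalue is continuous in $\mu$ and strictly increasing in $m$. As in \cite{FYZ} we assume:
\begin{enumerate}
\item[(H1)] $\lambda_i(b_i,0)>0$ for $i=1,2$, so that species $i$ alone has a unique positive periodic state $u_i^*$;
\item[(H2)] $\lambda_1(b_1-a_{12}u_2^*,0)>0$;
\item[(H3)] no periodic solution of \eqref{LV} has both components positive.
\end{enumerate}
Let $E_1=(u_1^*,0)$, $E_2=(0,u_2^*)$ and $E_0=(0,0)$. It is shown in \cite[Section 3]{FYZ} that in the variables $(u_1,u_2^*-u_2)$ the model generates a time-space periodic monotone semiflow satisfying (A1) and (A2), hence (C). Here $\beta$ corresponds to $E_1$, the zero state corresponds to $E_2$, and the only other element of $E$ corresponds to $E_0$. Put
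\[
s_1=\min_{\mu>0}\frac{\lambda_1(b_1,-\mu)}{\mu},\qquad s_2=-\min_{\mu>0}\frac{\lambda_2(b_2,\mu)}{\mu}.
\]
These are the velocities of the right edge of species 1 and of the left edge of species 2, each in the absence of the other.

A wave from $E_1$ to $E_0$ has $u_2\equiv0$, and a wave from $E_0$ to $E_2$ has $u_1\equiv0$. By the theory of scalar KPP waves (\cite{Wein,Nadin}, \cite[Section 3.2]{FYZ}), the former exists with real speed $c$ exactly when $c\ge s_1$, and the latter exactly when $c\le s_2$. In our notation the two further hypotheses of \cite{FYZ} read
\[
\text{(H4)}\ \ s_2<s_1,\qquad\qquad\text{(H5)}\ \ \limsup_{\mu\to0^+}\lambda_2(b_2-a_{22}u_2^*,-\mu)/\mu\le s_1 .
\]
We assume neither. For the non-existence statements only, we use the linear stability of $E_1$:
\begin{enumerate}
\item[(S)] $\lambda_2(\tilde m,0)<0$, where $\tilde m=b_2-a_{21}u_1^*$.
\end{enumerate}

\begin{lemma}\label{non}
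Assume (H1)--(H3) and (S). If some profile from $E_1$ to $E_2$ is upper for the speed $c$, then $c>s_2$.
\end{lemma}

\begin{proof}
Let $V(x,\xi)$ be the $u_2$-component of the profile in the original variables. It is non-decreasing in $\xi$, from $0$ to $u_2^*(0,x)$. Let $(u_1^y,u_2^y)$ be the solution of \eqref{LV} starting from the slice $y$. Since the profile is upper,
\begin{equation}\label{up}
u_2^y(0,x)=V(x,x+y),\qquad u_2^y(\omega,x)\ge V(x,x+y-c\omega).
\end{equation}
Suppose $c\le s_2$. Then $\lambda_2(b_2,\mu)+c\mu\le0$ for some $\mu>0$. Since $\tilde m<b_2$ and (S) holds, there are $\nu>\mu$ and $\eps>0$ with
\[
\lambda_2(\tilde m,\nu)+c\nu+\eps\le0,\qquad\lambda_2(\tilde m,0)+2\eps\le0.
\]
Let $\varphi_\mu,\varphi_\nu,\varphi_0$ be positive eigenfunctions for $\lambda_2(b_2,\mu)$, $\lambda_2(\tilde m,\nu)$ and $\lambda_2(\tilde m,0)$, respectively.

We first show that $V=O(e^{\nu\xi})$. By continuity of the semiflow and periodicity, $u_1^y-u_1^*\to0$ as $x+y\to-\infty$, uniformly for $t\in[0,\omega]$. So for some $R$ independent of $y$, the function $u_2^y$ is a subsolution of
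\begin{equation}\label{tail}
w_t=L_2w+(\tilde m+\eps)w
\end{equation}
in the region $x+y-ct\le-R$, $0<t\le\omega$. Choose $B$ with $Be^{-\nu R}\min\varphi_\nu\ge\max u_2^*$. The inequality
\begin{equation}\label{ind}
V(x,\xi)\le Be^{\nu\xi}\varphi_\nu(0,x)+A\varphi_0(0,x)\quad\text{on }\R^2
\end{equation}
holds for large $A$. Suppose it holds for some $A>0$. The function
\[
Be^{\nu(x+y-ct)}\varphi_\nu(t,x)+Ae^{-\eps t}\varphi_0(t,x)
\]
is a supersolution of \eqref{tail}. It dominates $u_2^y$ at $t=0$ and wherever $x+y-ct\ge-R$, and hence on all of $[0,\omega]\times\R$. By \eqref{up}, inequality \eqref{ind} holds with $Ae^{-\eps\omega}$ in place of $A$. Iterating, we obtain \eqref{ind} with $A=0$.

Since $\nu>\mu>0$ and $V$ is bounded, the ratio $V(x,\xi)/(e^{\mu\xi}\varphi_\mu(0,x))$ tends to $0$ uniformly as $\xi\to\pm\infty$. Its supremum $\Theta$ is therefore finite and positive, and equals its supremum over some set $[0,\tau]\times[-M,M]$. The function
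\[
Z^y=\Theta e^{\mu(x+y-ct)}\varphi_\mu(t,x)-u_2^y
\]
is a supersolution of $w_t=L_2w+b_2w$. It is bounded below, and it is nonnegative at $t=0$. For $y$ in a bounded set, $Z^y(0,\cdot)$ dominates a fixed nonzero bump function supported far to the right. By the strong maximum principle, $Z^y(\omega,\cdot)\ge\eta>0$ on $[0,\tau]$, uniformly for those $y$. By \eqref{up},
\[
V(x,\xi)\le\Theta e^{\mu\xi}\varphi_\mu(0,x)-\eta\quad\text{on }[0,\tau]\times[-M,M].
\]
This contradicts the definition of $\Theta$.
\end{proof}

\begin{theorem}\label{comp}
Assume (H1)--(H3), and let $\mc W$ be the set of real speeds of waves from $E_1$ to $E_2$.
\begin{enumerate}
\item[(1)] We have $\hat c=c^*\le s_1$, and $\mc W$ contains every $c\ge c^*$ that does not satisfy $s_1\le c\le s_2$. In particular, $c^*=\bar c$ if $s_2\le s_1$, and $\mc W=[c^*,\infty)$ if $s_2<s_1$.
\item[(2)] If (S) also holds, then
\[
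\mc W=[c^*,\infty)\cap(s_2,\infty),\qquad\bar c=\max\{c^*,s_2\},
\]
and $c^*=s_1$ whenever $s_2\ge s_1$. Thus $c^*=\bar c$ if and only if $s_2\le s_1$, and $\mc W$ has a least element if and only if $s_2<s_1$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) There is a wave from $E_1$ to $E_0$ of speed $s_1$, so $c^*\le s_1$ by Theorem \ref{mono}(3). By Theorem \ref{mono}(1), a wave of speed $c^*$ goes from $E_1$ to $E_2$ or to $E_0$. In the second case, append a wave from $E_0$ to $E_2$ of speed $\min\{c^*,s_2\}$. In both cases we have a chain from $E_1$ to $E_2$ with speeds at most $c^*$. Theorem \ref{main} gives $\hat c\le c^*$, so $\hat c=c^*$.

By Theorem \ref{mono}(2), for each $c\ge c^*$ there is a terrace from $E_1$ to $E_2$ with all speeds equal to $c$. If $E_0$ is one of its platforms, then $s_1\le c\le s_2$. Otherwise $c\in\mc W$. The remaining assertions follow because $\mc W\subset[\bar c,\infty)\subset[c^*,\infty)$.

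(2) Lemma \ref{non} gives $\mc W\subset(s_2,\infty)$. Applied to $A^c$ for $c>\bar c$, it also gives $\bar c\ge s_2$. If $s_2<s_1$, then $c^*\in\mc W$, so $c^*>s_2$, and the formulas follow from (1). If $s_2\ge s_1$, then $c^*<s_1$ would imply both $c^*\in\mc W$ and $c^*\le s_2$, which is impossible. So $c^*=s_1$. Now (1) gives $\mc W=(s_2,\infty)$, and hence $\bar c=s_2$.
\end{proof}

By \cite[Theorem 2.2]{FYZ}, the equality $c^*=\bar c$ implies that the model has a single rightward spreading speed. So the conclusion of \cite[Theorem 3.3]{FYZ} holds under (H1)--(H3) and $s_2\le s_1$ alone. We have not decided whether part (2) remains true in the degenerate case $\lambda_2(\tilde m,0)=0$.

\subsection{An example}

For $g\in\R$ consider
\[
\partial_tu_1=\partial_{xx}u_1+u_1\big(1-u_1-\tfrac12u_2\big),\qquad
\partial_tu_2=\partial_{xx}u_2-g\,\partial_xu_2+u_2(1-2u_1-u_2).
\]
Conditions (H1), (H2) and (S) are immediate. Every positive solution of the kinetic system tends to $(1,0)$, so (H3) follows by comparison with spatially constant solutions. Here $s_1=2$ and $s_2=g-2$, while (H5) means $g\le2$.

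Thus the hypotheses of \cite[Theorem 3.3]{FYZ} hold only for $g\le2$, whereas Theorem \ref{comp} shows that $c^*=\bar c$ exactly when $g\le4$. For $g>4$ it gives
\[
c^*=\hat c=2<\bar c=g-2,\qquad\mc W=(g-2,\infty).
\]
So the threshold in Theorem \ref{mono}(2) can lie arbitrarily far below $\bar c$. For $2\le c\le g-2$, and in particular for $c=\bar c$, the terrace of speed $c$ has two waves and cannot be replaced by a single one.

\end{document}
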